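\documentclass[letterpaper, 11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Generic well-posedness in $L^2$]
{Generic global well-posedness and scattering in $L^2$ for energy-critical Schr\"odinger equations}
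\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the defocusing energy-critical nonlinear Schr\"odinger equation on $\R^6$ and $\R^7$, and the defocusing energy-critical cubic Hartree equation on $\R^d$, $d\ge 9$, are globally well-posed on a dense $G_\dl$ subset of $L^2$. This is a full derivative below the scaling threshold, and no randomization, symmetry or smallness is assumed. The solutions are unique among all weak solutions whose mass does not exceed its initial value. They are stable uniformly in time and they scatter, and the wave operators are homeomorphisms between dense $G_\dl$ sets. Nevertheless, the generic solution has infinite scaling-critical norm on every open subset of space-time. The results also hold for a range of intercritical equations, and they give almost sure scattering for the Wiener randomization of a generic $L^2$ function.
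\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
We study the defocusing Schr\"odinger equations
\begin{equation}\label{NLS}
i\partial_t u+\Delta u=\N(u):=V(u)u,\qquad (t,x)\in\R\times\R^d,
\end{equation}
where either $V(u)=|u|^\al$ (the power case) or $V(u)=|x|^{-\g}*|u|^2$ (the Hartree case). The scaling-critical regularity is $s_c=\frac d2-\frac2\al$ in the first case and $s_c=\frac\g2-1$ in the second. The equation is energy-critical when $s_c=1$. For $0<s_c\le1$, finite energy solutions are global and scatter; see Lemma \ref{LEM:energy}. Below $s_c$, the Cauchy problem is ill-posed in the usual sense \cite{CCT}. One then asks whether \emph{typical} data of supercritical regularity still have a global evolution.

B\'enyi, Oh and Pocovnicu \cite{BOP} approached this question through the Wiener randomization. They proved almost sure local well-posedness of the energy-critical equation on $\R^4$ below $H^1$, and raised the problem of global existence for large data. Oh, Okamoto and Pocovnicu \cite{OOP} obtained almost sure global existence for $d=5,6$ in a range of regularities below $H^1$. Almost sure scattering was proved on $\R^4$ for randomized radial functions \cite{KMV,DLM}, and without symmetry for stronger randomizations \cite{Spitz,SSW,Mar}. See \cite{FYY} for the radial Hartree equation and \cite{BSW} for a deterministic result on outgoing radial data. The random solutions in these works are sums of a linear wave with improved integrability and a finite energy remainder.

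If typical is understood in the sense of Baire category, the results have pointed the other way. Sun and Tzvetkov \cite{ST}, for wave equations, and Camps and Gassot \cite{CG}, for Schr\"odinger equations on $\R^3$, found dense $G_\dl$ sets of supercritical data for which the solutions with mollified data are unbounded in the Sobolev norm of the data. See also \cite{CaG}.

The purpose of this paper is to show that, for a class of equations which includes energy-critical ones, the Baire generic datum in $L^2$ nevertheless has a complete global theory.

\subsection{Weak solutions in $L^2$}
Our theorems hold under either of the following assumptions:
\begin{itemize}
\item[(P)] $V(u)=|u|^\al$, with $5\le d\le7$ and $\frac4d<\al\le\min\big(1,\frac4{d-2}\big)$;
\item[(H)] $V(u)=|x|^{-\g}*|u|^2$, with $2<\g\le4$ and $d>2\g$.
\end{itemize}
In both cases $0<s_c\le1$, so $L^2$ is supercritical. The energy-critical equations covered are $(d,\al)=(6,1)$ and $(7,\frac45)$ in (P), and $\g=4$, $d\ge9$ in (H).

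The map $\N$ is continuous from $L^2$ to $L^1+L^2$, and bounded on bounded sets. In the power case this follows from $1\le\frac2{1+\al}\le2$, and in the Hartree case from $|x|^{-\g}\in L^2+L^\infty$. A \emph{weak solution} on an interval $I$ is a bounded, weakly continuous map $u:I\to L^2$ which satisfies \eqref{NLS} in the sense of distributions. We call it \emph{admissible from $t_0\in I$} if $\|u(t)\|_2\le\|u(t_0)\|_2$ for all $t\in I$, and \emph{conservative} if $\|u(t)\|_2$ is constant. With $S(t)=e^{it\Delta}$, we write
\[
u(\pm\infty):=\lim_{t\to\pm\infty}S(-t)u(t)
\]
when the limit exists strongly in $L^2$.

\subsection{The Wiener randomization}
Fix $\psi\in C_c^\infty(\R^d)$ with $\sum_{n\in\Z^d}\psi(\xi-n)=1$, and complex random variables $g_n$ with $\sup_n\mathbb E|g_n|^2<\infty$. Following \cite{BOP}, we set
\begin{equation}\label{rand}
\phi^\omega=\sum_{n\in\Z^d}g_n(\omega)\psi(D-n)\phi,\qquad\phi\in L^2(\R^d).
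\end{equation}
Independence of the $g_n$ will not be needed.

\subsection{Main results}
The starting point is a stability estimate in which the perturbed solution is controlled by its mass alone. Define
\[
\Lambda(f)=\|f\|_\infty^\al\quad\text{(power case)},\qquad
\Lambda(f)=\sup_{x\in\R^d}\big\||x-\cdot|^{-\g}f\big\|_2\quad\text{(Hartree case)}.
\]

\begin{proposition}[Relative mass estimate]\label{PROP:stab}
Let $0<\al\le1$ or $0<\g<\frac d2$. Let $U$ be a conservative weak solution on $\R$ with $U\in L^1_{\rm loc}(\R;L^\infty)$ and
\[
L_U:=2\exp\Big(\big(2\|U(0)\|_2+1\big)\int_\R\Lambda(U(t))\,dt\Big)<\infty.
\]
If $u$ is a weak solution on $I$, admissible from $t_0$, and $\|u(t_0)-U(t_0)\|_2\le1$, then
\begin{equation}\label{stab}
\sup_{t\in I}\|u(t)-U(t)\|_2\le L_U\|u(t_0)-U(t_0)\|_2.
\end{equation}
\end{proposition}

The constant does not depend on the energy of $u$, which may be infinite. In particular, $u$ may behave in a strongly nonlinear way at arbitrarily small scales. Our main theorem is the following.

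\begin{theorem}\label{THM:1}
Assume \textup{(P)} or \textup{(H)}. There are dense $G_\dl$ subsets $\G$, $\G_+$, $\G_-$ of $L^2(\R^d)$, with $\Sc(\R^d)\subset\G$, which have the following properties.
\begin{itemize}
\item[\textup{(i)}] Each $u_0\in\G$ is the initial value of a conservative weak solution $u\in C(\R;L^2)$. Every weak solution with initial value $u_0$ that is admissible from $0$ agrees with $u$ on its interval of definition. The maps $\Phi_t:u_0\mapsto u(t)$ form a group of homeomorphisms of $\G$.
\item[\textup{(ii)}] Given $u_0\in\G$ and $\eps>0$, there is $\dl>0$ such that every weak solution $\wt u$ on an interval $I\ni0$, admissible from $0$ and with $\|\wt u(0)-u_0\|_2\le\dl$, satisfies
\[
\sup_{t\in I}\|\wt u(t)-u(t)\|_2\le\eps.
\]
\item[\textup{(iii)}] The limits $u(\pm\infty)$ exist, and $u_0\mapsto u(\pm\infty)$ is a homeomorphism from $\G$ onto $\G_\pm$. Moreover, $u$ is the only conservative weak solution near $t=\pm\infty$ with this asymptotic state.
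\end{itemize}
\end{theorem}

By (ii), for $u_0\in\G$ and \emph{any} sequence of $H^1$ data converging to $u_0$ in $L^2$, the finite energy solutions converge to $u$ in $L^\infty(\R;L^2)$.

Let $m=\frac{2(d+2)}{d-2s_c}$, so that the $L^m_{t,x}$ norm is scale-invariant. Divergence of this norm is the standard blowup criterion in the critical theory of the power equation. The generic solution satisfies that criterion everywhere.

\begin{theorem}\label{THM:2}
Assume \textup{(P)} or \textup{(H)}. For $u_0$ in a dense $G_\dl$ subset of $\G$, the solution of Theorem \ref{THM:1} satisfies $\|u\|_{L^m(O)}=\infty$ for every nonempty open set $O\subset\R\times\R^d$.
\end{theorem}

These solutions therefore cannot be split, on any time interval, into a linear wave and a remainder that both lie in $L^m_{t,x}$, as is done in the probabilistic theory. In the other direction, Theorem \ref{THM:1} has a probabilistic consequence at the regularity $s=0$.

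\begin{corollary}\label{COR}
Assume \textup{(P)} or \textup{(H)}. For $\phi$ in a dense $G_\dl$ subset of $L^2(\R^d)$, the randomization \eqref{rand} belongs to $\G$ almost surely. Thus \eqref{NLS} with data $\phi^\omega$ almost surely has a unique admissible solution, and this solution is global and scatters.
\end{corollary}

We outline the proofs. Proposition \ref{PROP:stab} is proved in Section \ref{SEC:2}. In Section \ref{SEC:3} we show that $L_U<\infty$ for every solution $U$ with Schwartz data. In the power case this takes some work, since the nonlinearity is not smooth and $U$ need not be smooth either. We compactify time by a pseudo-conformal map, differentiate once in time, and gain $\al$ further derivatives in space. The set $\G$ consists of the data which lie within distance $L_U^{-k}$ of some $U(0)$, for every $k$.

The scheme of combining a dense set of regular solutions with a weak--strong estimate goes back to Orlicz \cite{Orl} for ordinary differential equations. Galeati \cite{Gal} used it for the two-dimensional Euler equations in the energy space, and his paper is the closest to ours in method. For defocusing dispersive equations, weak--strong estimates are usually based on the energy, as in Struwe \cite{Struwe}; see \cite{CHS} for uniqueness of finite energy weak solutions of the energy-critical equation. The pointwise inequality behind Proposition \ref{PROP:stab} is a one-sided relative of the inequality of Cazenave and Haraux \cite{CH} for the logarithmic equation. The differentiation in time follows Kato \cite{Kato}, and the use of the pseudo-conformal map follows Tsutsumi and Yajima \cite{TY}.

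\begin{remark}
The set $\G$ is a $G_\dl$ containing $\Sc$, so $\G\cap H^s$ is a dense $G_\dl$ subset of $H^s$ for every $s\ge0$. The generic datum in $H^s$, $0<s<s_c$, thus also has a unique global scattering solution. This is compatible with norm inflation of the kind found in \cite{ST,CG}, because our convergence takes place in $L^2$.
\end{remark}

\begin{remark}
We do not settle the problem of \cite{BOP} in its original form. The cubic power on $\R^4$ is not covered, since Proposition \ref{PROP:stab} needs $\al\le1$, and Corollary \ref{COR} concerns generic $\phi$ rather than every $\phi$. The restriction $d\le7$ in (P) is used only to bound solutions with Schwartz data in $L^\infty$. We do not know whether Theorem \ref{THM:1} holds with $\G=L^2$.
\end{remark}

\section{The relative mass estimate}\label{SEC:2}

We write $\langle f,g\rangle=\int f\bar g\,dx$. The first lemma justifies pairing a weak solution with $U$.

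\begin{lemma}\label{LEM:pair}
Let $u$ and $U$ be as in Proposition \ref{PROP:stab}, and let $w=u-U$. Then, for $t\in I$,
\begin{equation}\label{rel}
\|w(t)\|_2^2\le\|w(t_0)\|_2^2-2\int_{t_0}^t\!\int_{\R^d}\big(V(u)-V(U)\big)\Im(w\overline U)\,dx\,dt'.
\end{equation}
\end{lemma}

\begin{proof}
Let $J_\eps$ be convolution with an even, nonnegative, smooth and compactly supported approximate identity. It maps $L^1+L^2$ and $H^{-2}$ into $L^2$, so $J_\eps u$ and $J_\eps U$ are Lipschitz in time with values in $L^2$. When we differentiate their inner product, the Laplacians cancel:
\[
\frac d{dt}\langle J_\eps u,J_\eps U\rangle=-i\langle\N(u),J_\eps^2U\rangle+i\langle J_\eps^2u,\N(U)\rangle.
\]
We integrate from $t_0$ to $t$ and let $\eps\to0$. For the first term, $\N(u)\in L^\infty_t(L^1+L^2)$, while $J_\eps^2U(t')\to U(t')$ in $L^2$ and almost everywhere, with $\|J_\eps^2U(t')\|_\infty\le\|U(t')\|_\infty\in L^1_{\rm loc}$. For the second term, $\N(U)\in L^1_tL^2_x$, because $\|V(U)\|_\infty$ is equal to $\Lambda(U)$ in the power case and is at most $\Lambda(U)\|U\|_2$ in the Hartree case. Dominated convergence therefore applies. Since $V$ is real and $\Im(u\overline U)=\Im(w\overline U)$, taking real parts gives
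\[
\Re\langle u(t),U(t)\rangle=\Re\langle u(t_0),U(t_0)\rangle+\int_{t_0}^t\!\int\big(V(u)-V(U)\big)\Im(w\overline U)\,dx\,dt'.
\]
Now expand $\|w(t)\|_2^2$, and use $\|u(t)\|_2\le\|u(t_0)\|_2$ and $\|U(t)\|_2=\|U(t_0)\|_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:stab}]
For $0<\al\le1$ and $y\ge0$ we have $|y^\al-1|\le|y-1|$. Taking $y=|u|/|U|$ where $U\ne0$ gives
\[
\big||u|^\al-|U|^\al\big|\,|U|\le|U|^\al|w|,
\]
however large $u$ is. In the power case, the spatial integral in \eqref{rel} is thus at most $\Lambda(U)\|w\|_2^2$ in absolute value.

In the Hartree case we move the convolution onto the second factor. By the Cauchy--Schwarz inequality, the spatial integral is bounded by
\[
\big\||u|^2-|U|^2\big\|_1\,\big\||x|^{-\g}*|wU|\big\|_\infty\le\big(\|u\|_2+\|U\|_2\big)\Lambda(U)\|w\|_2^2.
\]
By admissibility, $\|u(t)\|_2\le\|U(0)\|_2+1$. In both cases, Gronwall's inequality now gives \eqref{stab} on either side of $t_0$.
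\end{proof}

\section{Generic global well-posedness and scattering}\label{SEC:3}

From now on we assume (P) or (H). Let $2^*=\frac{2d}{d-2}$ and
\[
\|f\|_{X(I)}=\|f\|_{L^\infty(I;L^2)}+\|f\|_{L^2(I;L^{2^*})}.
\]
This norm controls $L^q(I;L^r)$ for every Schr\"odinger admissible pair $(q,r)$. We use the finite energy theory in the following form.

\begin{lemma}\label{LEM:energy}
Every $U_0\in H^1$ is the initial value of a global solution $U\in C(\R;H^1)$ of \eqref{NLS} which conserves mass and energy and satisfies
\[
\|U\|_{X(\R)}+\|\nabla U\|_{X(\R)}\le C(\|U_0\|_{H^1}).
\]
The limits $U(\pm\infty)$ exist in $H^1$, and each of the two maps $U_0\mapsto U(\pm\infty)$ is onto $H^1$.
\end{lemma}

For the power equation, see \cite{GV85,TVZ} when $s_c<1$ and \cite{Visan} when $s_c=1$. For the Hartree equation, see \cite{GV00,Nak,GV10} when $s_c<1$ and \cite{MXZ} when $s_c=1$. In the critical cases the bounds are stated in $\dot H^1$, and the $H^1$ statement follows from the usual persistence of $L^2$ regularity. Uniqueness holds in the class of solutions for which the norms above are locally finite.

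Let $\U$ be the set of all time translates of the solutions with $U_0\in\Sc(\R^d)$. The theorems follow from Proposition \ref{PROP:stab} and the next result.

\begin{proposition}\label{PROP:decay}
\textup{(i)} Every $U\in\U$ satisfies $U\in L^1_{\rm loc}(\R;L^\infty)$ and $\int_\R\Lambda(U(t))\,dt<\infty$.

\noindent\textup{(ii)} The sets $\{U(+\infty):U\in\U\}$ and $\{U(-\infty):U\in\U\}$ are dense in $L^2$.
\end{proposition}

We prove the theorems first, and return to Proposition \ref{PROP:decay} in the last part of the section.

\begin{proof}[Proof of Theorem \ref{THM:1}]
For $\s\in[-\infty,\infty]$, define
\[
\G_\s=\bigcap_{k\ge1}\ \bigcup_{U\in\U}\big\{f\in L^2:\|f-U(\s)\|_2<L_U^{-k}\big\}.
\]
This is a $G_\dl$ set containing $U(\s)$ for every $U\in\U$. Both $\U$ and $L_U$ are invariant under time translation, so $\G_\s=\G_0$ for finite $\s$. We set $\G=\G_0$ and $\G_\pm=\G_{\pm\infty}$. The set $\G$ contains $\Sc$, and $\G_\pm$ is dense by Proposition \ref{PROP:decay}\,(ii).

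We say that a weak solution $\wt u$ on $I$ is \emph{admissible from $\s=\pm\infty$} if $I$ is a neighborhood of $\pm\infty$, $\wt u$ is conservative, and $\wt u(\s)$ exists. Letting $t_0\to\s$ in \eqref{stab} covers these solutions too. Thus, for every $\s\in[-\infty,\infty]$, every $U\in\U$ and every $\wt u$ admissible from $\s$,
\begin{equation}\label{stab2}
\|\wt u(\s)-U(\s)\|_2<1\quad\Longrightarrow\quad\sup_{t\in I}\|\wt u(t)-U(t)\|_2\le L_U\|\wt u(\s)-U(\s)\|_2.
\end{equation}

\emph{Existence.} Fix $\s$ and $f\in\G_\s$. For $k\ge2$, choose $U_k\in\U$ with $\|f-U_k(\s)\|_2<L_k^{-k}$, where $L_k=L_{U_k}\ge2$. Given two indices $j$ and $k$, label them so that $L_k\le L_j$, and use $U_k$ as the reference solution in \eqref{stab2}. This gives
\[
\sup_{t\in\R}\|U_j(t)-U_k(t)\|_2\le L_k\big(L_j^{-j}+L_k^{-k}\big)\le2^{1-j}+2^{1-k}.
\]
Hence $U_k$ converges, uniformly on $\R$, to some $u\in C(\R;L^2)$. By the continuity of $\N:L^2\to L^1+L^2$, $u$ is a conservative weak solution. By the uniformity of the convergence, $u(\pm\infty)$ exist and $u(\s)=f$.

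Applying \eqref{stab2} to $u$, we find
\begin{equation}\label{close}
\|u(\s')-U_k(\s')\|_2\le L_k^{1-k}\qquad\text{for all }\s'\in[-\infty,\infty]\text{ and }k\ge2.
\end{equation}
Since $k$ is arbitrary and $L_k\ge 2$, it follows that $u(\s')\in\G_{\s'}$ for every $\s'$.

\emph{Stability and uniqueness.} Let $\wt u$ be admissible from $\s$, with $\|\wt u(\s)-f\|_2\le L_k^{-k}$. Then $\|\wt u(\s)-U_k(\s)\|_2<2L_k^{-k}<1$, so \eqref{stab2} and \eqref{close} yield
\begin{equation}\label{cont}
\sup_{t\in I}\|\wt u(t)-u(t)\|_2\le3L_k^{1-k}\le3\cdot2^{1-k}.
\end{equation}
For $\s=0$, this is (ii). If $\wt u(\s)=f$, then \eqref{cont} holds for every $k$, and so $\wt u=u$ on $I$. This proves the uniqueness statements in (i) and (iii).

Finally, for any $\s$ and $\s'$, the map $u(\s)\mapsto u(\s')$ sends $\G_\s$ into $\G_{\s'}$, and it is continuous by \eqref{cont}. By uniqueness, its inverse is the corresponding map from $\G_{\s'}$ to $\G_\s$, and the $\Phi_t$ obey the group law. This completes (i) and (iii).
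\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:2}]
Fix a ball $O\subset\R\times\R^d$ with center $(t_0,x_0)$, and a number $M>0$. By Theorem \ref{THM:1}\,(ii) and Fatou's lemma, the set
\[
\mathcal A(O,M)=\{u_0\in\G:\|u\|_{L^m(O)}>M\}
\]
is open in $\G$. We claim that it is dense. The theorem then follows from Baire's theorem, on intersecting over rational balls and integers $M$.

The map $\Phi_{t_0}$ is a homeomorphism of $\G$, and $\Sc$ is dense in $\G$. It is therefore enough to show that each $f\in\Sc$ has arbitrarily $L^2$-small perturbations $g\in\Sc$ for which the solution with $u(t_0)=f+g$ has $\|u\|_{L^m(O)}>M$.

Take $\eta\in C_c^\infty(B(0,1))$ with $\|\eta\|_2=1$. For $A,N\ge1$, set
\[
g(x)=AN^{\frac d2-s_c}\eta(N(x-x_0)),\qquad\text{so that}\quad\|g\|_2=AN^{-s_c}.
\]
Implicit constants below may depend on $f$ and $\eta$, but not on $A$ or $N$. The potential energy is homogeneous of degree at most $4$, so by scaling the energy of $f+g$ is $O(A^4N^{2-2s_c})$. Conservation of energy gives $\|\nabla u(t)\|_2\les A^2N^{1-s_c}$ for all $t$.

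Let $\chi$ be a cutoff equal to $1$ on $B(x_0,1/N)$ and supported in $B(x_0,2/N)$, with $0\le\chi\le1$ and $|\nabla\chi|\les N$. The local conservation of mass implies
\[
\Big|\frac d{dt}\|\chi u(t)\|_2\Big|\les N\|\nabla u(t)\|_2\les A^2N^{2-s_c}.
\]
By the H\"older and Sobolev inequalities, $\|\chi f\|_2\les N^{-1}\le N^{-s_c}$. Hence there is $c>0$ such that, for large $A$,
\[
\|\chi u(t)\|_2\ge\tfrac12AN^{-s_c}\qquad\text{whenever }|t-t_0|\le cA^{-1}N^{-2}.
\]
For large $N$, this time interval times $B(x_0,2/N)$ lies in $O$. H\"older's inequality and the identity $m(\frac d2-s_c)=d+2$ then give
\[
\|u\|_{L^m(O)}^m\ges A^{-1}N^{-2}\big(AN^{\frac d2-\frac dm-s_c}\big)^m=A^{m-1}.
\]
We choose $A$ large in terms of $M$ and $f$, and then let $N\to\infty$. Since $s_c>0$, we have $\|g\|_2\to0$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
Write $\G=\bigcap_k\mathcal O_k$, with $\mathcal O_k$ open in $L^2$. The supports of the $\psi(\cdot-n)$ have bounded overlap, so $\mathbb E\|\phi^\omega\|_2^2\les\|\phi\|_2^2$. Thus $\phi_j\to\phi$ in $L^2$ implies $\phi_j^\omega\to\phi^\omega$ in probability, and the function $\phi\mapsto\mathbb P(\phi^\omega\in\mathcal O_k)$ is lower semicontinuous. It equals $1$ when $\widehat\phi\in C_c^\infty$, since then $\phi^\omega\in\Sc\subset\G$. The sets $\{\phi:\mathbb P(\phi^\omega\in\mathcal O_k)>1-\frac1j\}$ are therefore open and dense, and their intersection over $j$ and $k$ has the required property.
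\end{proof}

It remains to prove Proposition \ref{PROP:decay}. We need one dispersive and one elliptic lemma. Set $\rho=\frac{2(d+2)}d$.

\begin{lemma}\label{LEM:lin}
Let $I$ be an interval with left endpoint $0\in I$. Suppose that $f\in C(I;L^2)\cap L^\rho(I\times\R^d)$ solves
\[
(i\partial_t+\Delta)f=G+H_1+H_2,\qquad|G|\le Q|f|,
\]
where $\|Q\|_{L^{(d+2)/2}(I\times\R^d)}\le K$. Then
\[
\|f\|_{X(I)}\le C(K)\big(\|f(0)\|_2+\|H_1\|_{L^1_tL^2_x}+\|H_2\|_{L^{\rho'}_{t,x}}\big).
\]
\end{lemma}

\begin{proof}
H\"older's inequality gives $\|G\|_{L^{\rho'}_{t,x}}\le\|Q\|_{L^{(d+2)/2}_{t,x}}\|f\|_{L^\rho_{t,x}}$ on every subinterval. Split $I$ into $O_K(1)$ intervals on which the norm of $Q$ is small. On each of them, apply the Strichartz estimates \cite{KT} and absorb $G$.
\end{proof}

\begin{lemma}\label{LEM:ell}
Assume \textup{(P)}, and let $F(z)=|z|^\al z$, $b>0$ and $2\le r<\infty$. If $f\in H^1$ and $g:=-\Delta f+bF(f)$ belongs to $L^r$, then $\|bF(f)\|_r\le\|g\|_r$. Consequently, $\|\Delta f\|_r\le2\|g\|_r$.
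\end{lemma}

\begin{proof}
For $n>0$, let
\[
h=\frac f{|f|}\min(|f|,n)^{(1+\al)(r-1)},\qquad A_n=\int\min(|f|,n)^{(1+\al)r}\,dx<\infty.
\]
The function $h$ is the composition of $f$ with the gradient of a convex function on $\mathbb C$, and this gradient is Lipschitz. Hence $h\in H^1$ and $\Re\langle\nabla f,\nabla h\rangle\ge0$. Also, $\|h\|_{r'}=A_n^{1/r'}$. Since $F(f)\in H^{-1}$, we may test the equation with $h$, which gives
\[
bA_n\le\Re\langle g,h\rangle\le\|g\|_rA_n^{1/r'}.
\]
Thus $bA_n^{1/r}\le\|g\|_r$, and we let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:decay}]
By time translation and time reversal, we may assume that $U(0)\in\Sc$ and consider only $t\ge0$. Implicit constants may depend on $U$. Define $W$ on $[0,1)\times\R^d$ by
\begin{equation}\label{pc}
U(t,x)=(1+t)^{-\frac d2}e^{\frac{i|x|^2}{4(1+t)}}W(s,y),\qquad s=\frac t{1+t},\quad y=\frac x{1+t}.
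\end{equation}
Then $W\in C([0,1);L^2)$, the initial value $W_0:=W(0)$ is Schwartz, and
\begin{equation}\label{W}
i\partial_sW+\Delta W=b(s)\N(W),\qquad b(s)=(1-s)^\beta.
\end{equation}
Here $\beta=\frac{d\al}2-2$ in case (P) and $\beta=\g-2$ in case (H). Since $\beta>0$, the function $b$ decreases from $1$ to $0$, and $b'\in L^1(0,1)$. The map \eqref{pc} preserves the admissible $L^q_tL^r_x$ norms, so $W\in X([0,1))$. Space-time norms of $W$ are taken over $[0,1)$ unless indicated otherwise.

\medskip\noindent
\textbf{Case (P).} Now $m=\frac{(d+2)\al}2$. If $(m,r)$ is admissible, then $\frac dr-\frac dm=s_c\in(0,1]$, so Sobolev embedding gives
\begin{equation}\label{emb}
\|f\|_{L^m_{t,x}}\les\|f\|_X+\|\nabla f\|_X.
\end{equation}
In particular $U\in L^m_{t,x}$, by Lemma \ref{LEM:energy}. Let $P=b|W|^\al$. Changing variables, we find
\begin{equation}\label{P}
\|P\|_{L^{(d+2)/2}_{s,y}}=\|U\|_{L^m([0,\infty)\times\R^d)}^\al<\infty.
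\end{equation}
The real differential $F'$ of $F$ satisfies
\begin{equation}\label{Fp}
|F'(z)|\les|z|^\al,\qquad|F'(z)-F'(z')|\les|z-z'|^\al.
\end{equation}

\smallskip\noindent
\emph{Step 1: one derivative in space.} Write $\dl_hf(y)=f(y+h)-f(y)$. We apply Lemma \ref{LEM:lin} to $\dl_hW$, with $Q=C\big(P(s,y)+P(s,y+h)\big)$. This gives $\|\dl_hW\|_X\les|h|$, and hence $\nabla W\in X$.

\smallskip\noindent
\emph{Step 2: one derivative in time.} The function $f=W-W_0$ vanishes at $s=0$ and solves
\[
(i\partial_s+\Delta)f=b\big(F(W)-F(W_0)\big)+bF(W_0)-\Delta W_0.
\]
Lemma \ref{LEM:lin} on $[0,\tau]$, with $Q=C(P+|W_0|^\al)$, yields $\|W(\tau)-W_0\|_2\les\tau$.

Fix $s_0<1$. For small $\tau>0$, the difference $D_\tau W(s)=W(s+\tau)-W(s)$ satisfies
\[
(i\partial_s+\Delta)D_\tau W=b(s+\tau)\big(F(W(s+\tau))-F(W(s))\big)+\big(b(s+\tau)-b(s)\big)F(W(s))
\]
on $[0,s_0]$. Since $b$ is decreasing, the first term on the right is bounded by $C\big(P(s+\tau)+P(s)\big)|D_\tau W|$. The second is bounded by $C(s_0)\,\tau P|W|$, and $P|W|\in L^{\rho'}_{s,y}$. By Lemma \ref{LEM:lin}, the quotient $\tau^{-1}D_\tau W$ is bounded in $X([0,s_0])$. Hence $\partial_sW\in X([0,s_0])$.

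For almost every $s$ we have $-\Delta W+bF(W)=i\partial_sW$. Lemma \ref{LEM:ell} therefore shows that
\begin{equation}\label{ell}
\|\Delta W(s)\|_r\le2\|\partial_sW(s)\|_r,\qquad2\le r<\infty.
\end{equation}

To obtain a bound that is uniform in $s_0$, we first claim that
\begin{equation}\label{FW}
\|F(W(s))\|_2\les1+\|\Delta W(s)\|_2.
\end{equation}
If $2(1+\al)\le2^*$, this follows from Step 1. Otherwise, the Gagliardo--Nirenberg inequality gives
\[
\|W\|_{2(1+\al)}^{1+\al}\les\|\nabla W\|_2^{1+\al-\theta}\|\Delta W\|_2^\theta,\qquad\theta=\tfrac{(d-2)\al}2-1\in(0,1],
\]
and \eqref{FW} again follows from Step 1.

We now apply Lemma \ref{LEM:lin} to $D_\tau W$ a second time, placing the last term of its equation in $L^1_sL^2_y$. Dividing by $\tau$, letting $\tau\to0$, and using \eqref{ell} and \eqref{FW}, we get
\[
\|\partial_sW\|_{X([0,s_0])}\les1+\int_0^{s_0}|b'(s)|\,\|F(W(s))\|_2\,ds\les1+\int_0^{s_0}|b'(s)|\,\|\partial_sW(s)\|_2\,ds.
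\]
By \eqref{P}, the constants are independent of $s_0$. Since $b'\in L^1$, Gronwall's inequality gives $\partial_sW\in X([0,1))$. Then $\Delta W\in X$ by \eqref{ell}, so $\nabla^2W\in X$ by elliptic regularity. Together with \eqref{emb} and \eqref{FW}, this shows that
\begin{equation}\label{H2}
W\in L^\infty_sH^2_y,\qquad F(W)\in L^\infty_sL^2_y,\qquad\nabla W\in L^m_{s,y}.
\end{equation}

\smallskip\noindent
\emph{Step 3: $\al$ more derivatives in space.} By the chain rule, $Z=\partial_sW$ solves
\[
(i\partial_s+\Delta)Z=bF'(W)Z+b'F(W).
\]
The right side lies in $L^{\rho'}_{s,y}+L^1_sL^2_y$. Hence $Z\in C([0,1);L^2)$, and evaluating \eqref{W} at $s=0$ gives $Z(0)=i\big(\Delta W_0-F(W_0)\big)\in H^1$. For $|h|\le1$, we have
\[
(i\partial_s+\Delta)\dl_hZ=bF'(W(\cdot+h))\,\dl_hZ+b\big(\dl_hF'(W)\big)Z+b'\dl_hF(W).
\]
The first term on the right is of the type $G$ in Lemma \ref{LEM:lin}. For the second, \eqref{Fp} and \eqref{H2} give
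\[
\big\|b\big(\dl_hF'(W)\big)Z\big\|_{L^{\rho'}_{s,y}}\les\|\dl_hW\|_{L^m_{s,y}}^\al\|Z\|_{L^\rho_{s,y}}\les|h|^\al.
\]
For the third, let $p_1=\frac{d\al}{2-\al}$ and $\frac1{p_2}=\frac12-\frac{2-\al}d$. The condition $\frac4d<\al\le\frac4{d-2}$ implies $2\le p_1\le\frac{2d}{d-4}$, so $H^2\subset L^{p_1}$. Hence, uniformly in $s$,
\[
\|\dl_hF(W)\|_2\les\|W\|_{p_1}^\al\|\dl_hW\|_{p_2}\les\|\dl_hW\|_{\dot H^{2-\al}}\les|h|^\al.
\]
Since $b'\in L^1$, Lemma \ref{LEM:lin} yields
\begin{equation}\label{Z}
\|\dl_hZ\|_{L^2_sL^{2^*}_y}\les|h|^\al.
\end{equation}
This bound also holds for $|h|>1$, because $Z\in X$.

\smallskip\noindent
\emph{Step 4: the $L^\infty$ bound.} By \eqref{Z}, the Littlewood--Paley piece of $Z$ at frequency $N\ge1$ is $O(N^{-\al})$ in $L^2_sL^{2^*}_y$. Bernstein's inequality then shows that $Z\in L^2_sL^r_y$ whenever $2^*\le r<\infty$ and $\frac dr>\frac{d-2}2-\al$.

Since $d\le7$ and $\al>\frac12$, we have $\frac{d-2}2-\al<2$. We can therefore choose such an $r$ with $r>\frac d2$. By Bernstein's inequality and \eqref{ell},
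\[
\|W(s)\|_\infty\les\|W(s)\|_2+\|\Delta W(s)\|_r\les1+\|Z(s)\|_r.
\]
Thus $W\in L^2_sL^\infty_y$. Returning to \eqref{pc}, we obtain $U\in L^2_{\rm loc}([0,\infty);L^\infty)$ and
\[
\int_0^\infty\|U(t)\|_\infty^\al\,dt=\int_0^1b(s)\|W(s)\|_\infty^\al\,ds<\infty.
\]
This proves (i) in case (P).

\medskip\noindent
\textbf{Case (H).} Let $\frac1r=\frac12-\frac1{3d}$ and $\frac1n=\frac1r-\frac{s_c}d$. The pair $(6,r)$ is admissible, so $U\in L^6_tL^n_x$ by Lemma \ref{LEM:energy} and Sobolev embedding. Changing variables, we find
\begin{equation}\label{PH}
\|b^{1/2}W\|_{L^6_sL^n_y}=\|U\|_{L^6([0,\infty);L^n)}<\infty.
\end{equation}
Suppose that $p_1,p_2,p_3\in[r,n]$ and $\sum_j\frac1{p_j}=\frac1r+\frac2n$. Then $1-\frac\g d<\frac1{p_1}+\frac1{p_2}<1$, and the Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{tri}
\big\|\big(|x|^{-\g}*(f_1\bar f_2)\big)f_3\big\|_{\frac{2d}{d+2}}\les\prod_{j=1}^3\|f_j\|_{p_j}.
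\end{equation}
In particular,
\begin{equation}\label{diff}
\|\N(f)-\N(g)\|_{\frac{2d}{d+2}}\les\big(\|f\|_n^2+\|g\|_n^2\big)\|f-g\|_r.
\end{equation}

Fix an integer $k>\frac d2$. The map $\N$ is locally Lipschitz on $H^k$, so \eqref{W} has a maximal $H^k$ solution with data $W_0$. By \eqref{diff} and the Strichartz estimates, it agrees with $W$ for as long as it exists.

To bound this solution, we use the Gagliardo--Nirenberg inequalities
\[
\|\nabla^jW\|_{q_j}\les\|\nabla^kW\|_r^{j/k}\|W\|_n^{1-j/k},\qquad\frac1{q_j}=\frac jk\cdot\frac1r+\Big(1-\frac jk\Big)\frac1n,\quad0\le j\le k.
\]
Combined with the Leibniz rule and \eqref{tri}, they give $\|\nabla^k\N(W)\|_{\frac{2d}{d+2}}\les\|W\|_n^2\|\nabla^kW\|_r$. On any interval $J=[s_1,s_2]$ within the lifespan, the endpoint Strichartz estimate therefore yields
\[
\|\nabla^kW\|_{X(J)}\les\|\nabla^kW(s_1)\|_2+\|b^{1/2}W\|_{L^6(J;L^n)}^2\|\nabla^kW\|_{X(J)}.
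\]
By \eqref{PH}, we can split $[0,1)$ into finitely many intervals on which the last term is absorbed. The $H^k$ solution thus exists on all of $[0,1)$ and is bounded there.

It follows that $W\in L^\infty_{s,y}$, and so $U\in L^\infty_{t,x}$. Since $2\g<d$, we have $\Lambda(W)\les\|W\|_\infty+\|W\|_2\les1$. Finally, \eqref{pc} gives
\[
\Lambda(U(t))=(1+t)^{-\g}\Lambda(W(s))\les(1+t)^{-\g},
\]
which is integrable on $[0,\infty)$. This proves (i) in case (H).

\medskip\noindent
\textbf{Density of the asymptotic states.} Let $U$ and $U'$ be solutions as in Lemma \ref{LEM:energy}, with initial data of $H^1$ norm at most $R$. We claim that
\begin{equation}\label{lip}
\|U-U'\|_{X([0,\infty))}\le C(R)\|U(0)-U'(0)\|_2.
\end{equation}
In case (P), this follows from Lemma \ref{LEM:lin} with $Q=C(|U|^\al+|U'|^\al)$, together with \eqref{emb}. In case (H), it follows from \eqref{diff} and the Strichartz estimates, after splitting $[0,\infty)$ into $O_R(1)$ intervals on which $U$ and $U'$ are small in $L^6_tL^n_x$.

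Given $f\in H^1$, Lemma \ref{LEM:energy} provides an $H^1$ solution $U'$ with $U'(+\infty)=f$. Approximate $U'(0)$ in $H^1$ by Schwartz functions. By \eqref{lip}, the asymptotic states of the corresponding solutions converge to $f$ in $L^2$. Since $H^1$ is dense in $L^2$, this proves (ii) at $+\infty$. The statement at $-\infty$ follows by time reversal.
\end{proof}

\end{document}
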